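\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calW}{\mathcal W}
\newcommand{\G}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\T}{\mathbf T}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}

\newtheorem{thm}{Theorem}[section]
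\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Abelian varieties whose reductions are all simple or supersingular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11F80, 14G35}

\begin{abstract}
Murty and Patankar conjectured that an abelian variety over a number field with geometric endomorphism ring $\ZZ$ has, after a finite extension, simple reduction away from a set of places of density $0$. We ask when there are no exceptions at all. In each dimension $16,64,256,\ldots$ we construct such an abelian variety whose reduction at every finite place is absolutely simple or supersingular, and is absolutely simple at every place of odd degree. At each non-supersingular place, the Frobenius polynomial has the Galois group predicted by Zywina. We also determine the Mumford--Tate families with generic endomorphism ring $\ZZ$ in which this happens. Apart from elliptic curves, there are none in dimension less than $16$.
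\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$ with $\End(A_{\Kbar})=\ZZ$. Write $\Sigma_K$ for the set of finite places of $K$. For $v\in\Sigma_K$, let $\FF_v$ be the residue field and $N(v)$ its cardinality; the \defi{degree} of $v$ is the degree of $\FF_v$ over its prime field. When $A$ has good reduction at $v$, we denote the reduction by $A_v$.

Murty and Patankar \cite{MP} conjectured that, once $K$ is large enough, $A_v$ is simple for all $v$ outside a set of density $0$. Zywina \cite{Zy} deduced this from the Mumford--Tate conjecture. His proof is a sieve. It bounds the number of exceptional places, but cannot show that a given place is not one of them.

This paper is about the exceptional places. A supersingular reduction of dimension at least $2$ is never absolutely simple, so the best one can hope to prove for a whole family is that $A_v$ splits for no other reason. We show that this does happen.

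\begin{thm}\label{T:main}
For every odd integer $f\geq 5$, there is an abelian variety $A$ of dimension $2^{f-1}$ over a number field $K$, with $\End(A_{\Kbar})=\ZZ$ and with good reduction everywhere, that has the following properties.
\begin{enumerate}
\item[(i)] For every $v\in\Sigma_K$, the reduction $A_v$ is absolutely simple or supersingular.
\item[(ii)] For every $v\in\Sigma_K$ of odd degree, $A_v$ is absolutely simple.
\end{enumerate}
\end{thm}

A place of even degree and norm at most $x$ lies over a prime $p\leq x^{1/2}$. So we obtain an unconditional bound.

\begin{cor}\label{C:count}
For $A$ as in Theorem~\ref{T:main}, the number of $v\in\Sigma_K$ with $N(v)\leq x$ for which $A_v$ is not absolutely simple is $O(x^{1/2}/\log x)$.
\end{cor}

Property (i) is shared by all members of the Mumford--Tate family of $A$. Roughly, these are the abelian varieties obtained by deforming $A$ together with all its Hodge classes; see \S\ref{SS:families}. We will determine the families that behave in this way.

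They all come from Mumford's construction \cite{Mu}, which is recalled in \S\ref{SS:Mumford}. It attaches abelian varieties of dimension $2^{f-1}$ to a suitable quaternion algebra $D$ over a totally real field $F$ of odd degree $f$; these are said to be of \defi{Mumford type} $(F,D)$. By a \defi{CM extension} of $F$ we mean a totally imaginary quadratic extension $L/F$. We call $L$ \defi{transitive} if $\Gal_\QQ$ permutes its $2^f$ CM types transitively.

\begin{thm}\label{T:class}
Let $A$ be a complex abelian variety with $\End(A)=\ZZ$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an integer $M\geq1$ such that every member of the Mumford--Tate family of $A$ defined over a number field has absolutely simple or supersingular reduction at every place of good reduction not dividing $M$.
\item[(b)] Every member of the Mumford--Tate family of $A$ is simple.
\item[(c)] $A$ is of Mumford type $(F,D)$, and every CM extension of $F$ that splits $D$ is transitive.
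\end{enumerate}
Suppose these conditions fail, and take any $n\geq 1$. Then some member of the family is defined over a number field, has geometric endomorphism ring $\ZZ$, and has ordinary non-simple reduction at $n$ places of degree $1$ with distinct residue characteristics.
\end{thm}

For most fields $F$, condition (c) can be read off from the ramification of $D$. Call a rational prime $\ell$ \defi{obstructing} for $(F,D)$ if each quadratic field extension of $\QQ_\ell$ embeds in $F_\lambda$ for some place $\lambda\mid\ell$ at which $D$ is ramified. For example, an odd prime $\ell$ is obstructing if $D$ is ramified at a place whose completion is the biquadratic extension of $\QQ_\ell$. Let $\Gamma_F\subseteq S_f$ be the Galois group of the normal closure of $F/\QQ$, and let $\mathfrak A_f$ be the alternating group.

\begin{thm}\label{T:local}
Let $A$ be of Mumford type $(F,D)$ with $f>1$.
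\begin{enumerate}
\item[(i)] If the conditions of Theorem~\ref{T:class} hold, then there is an obstructing prime and $\dim A\geq16$.
\item[(ii)] Suppose that $\Gamma_F\supseteq\mathfrak A_f$ or that $f=5$. If $\ell$ is an obstructing prime, then the conditions of Theorem~\ref{T:class} hold with $M=\ell$. If there are two obstructing primes, they hold with $M=1$.
\end{enumerate}
\end{thm}

In \S\ref{SS:example} we check that $3$ and $5$ are both obstructing for a suitable quaternion algebra over the field defined by the polynomial $(x-6)(x^2-17)^2+15$.

\subsection{The Galois group of characteristic polynomials}
Let $P_{A_v}(x)\in\ZZ[x]$ be the characteristic polynomial of Frobenius and $\calW_{A_v}\subseteq\Qbar$ its set of roots. For a connected reductive group $\G$ over $\QQ$, let $\Pi(\G)$ be the group of automorphisms of the character lattice of a maximal torus generated by the Weyl group and by $\Gal_\QQ$. Let $\G_A$ be the Mumford--Tate group of $A$. Zywina \cite[\S8]{Zy} conjectured that, for $K$ large enough, $\Gal(\QQ(\calW_{A_v})/\QQ)\cong\Pi(\G_A)$ outside a set of density $0$. In our examples this too fails only at supersingular places.

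\begin{thm}\label{T:Galois}
The abelian variety in Theorem~\ref{T:main} can be chosen so that
\[
\Gal(\QQ(\calW_{A_v})/\QQ)\cong\{\pm1\}^f\rtimes S_f\cong\Pi(\G_A)
\]
for every $v\in\Sigma_K$ at which $A_v$ is not supersingular. In particular, this holds at every place of odd degree.
\end{thm}

\subsection{Some previous results}
Abelian varieties of Mumford type satisfy the Mumford--Tate conjecture by a theorem of Pink \cite[Theorem~5.15]{Pi}, so Zywina's results apply to them. In dimension $16$, his bound for the number of exceptional places of norm at most $x$ saves a small power of $\log x$ unconditionally. Under the Generalized Riemann Hypothesis it is $O(x^{77/78}(\log x)^{2/39})$; see \cite[\S9]{Zy}. Density $1$ statements were also proved by Achter \cite{Ac} for Mumford's fourfolds, and by Thakur \cite{Th} for abelian varieties whose $\ell$-adic monodromy groups are of Mumford type.

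Noot \cite{No00} listed the possible isogeny types of the reductions in dimension $4$, and Thakur \cite{Th} did so in dimension $16$. In both cases an ordinary reduction is simple or has an elliptic factor. Our description of the Frobenius eigenvalues in \S\ref{S:Frobenius} is in the spirit of these papers. Like \cite{Zy} and \cite{Th}, it rests on Noot's theorem \cite{No09} on Frobenius conjugacy classes. Describing CM types by groups of signed permutations goes back to Dodson \cite{Do}. The new point is that the ramification of $D$ at one fixed prime can exclude every non-generic Frobenius field in all other characteristics.

In the opposite direction, Shankar, Shankar, Tang and Tayou \cite{SSTT} proved that an abelian surface with potentially good reduction everywhere has infinitely many reductions that are not absolutely simple.

Our theorems are sharper than those of \cite{Zy}, but they cover far fewer abelian varieties. We prove nothing about the Mumford--Tate conjecture, and we do not bound the exceptional set of a general abelian variety. Nor do we decide whether the examples of Theorem~\ref{T:main} have infinitely many supersingular places. One expects that they do; Chen \cite{Ch} has proved results of this kind for other Shimura curves.

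\subsection{Overview}
Throughout, $\ell$ is a rational prime, $\Qbar$ is the algebraic closure of $\QQ$ in $\CC$, and $\Gal_k$ is the absolute Galois group of a field $k$. Number fields over which abelian varieties are defined are regarded as subfields of $\CC$.

After the background in \S\ref{S:background}, we study CM extensions of $F$ in \S\ref{S:CM}. When $\Gamma_F\supseteq\mathfrak A_f$, the only non-transitive ones are the fields $Fk$ with $k$ imaginary quadratic. In \S\ref{S:Frobenius} we attach a CM extension $L_v/F$ to each non-supersingular place $v$, and show that $A_v$ is absolutely simple if $L_v$ is transitive. Let $\lambda$ be a place of $F$, of residue characteristic different from that of $v$, at which $D$ is ramified. Then Frobenius gives an element of the division algebra $D_\lambda$ up to scalars, and this prevents $\lambda$ from splitting in $L_v$. On the other hand, in every field $Fk$ some ramified place above an obstructing prime splits. Hence $L_v\neq Fk$.

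Theorem~\ref{T:class} is proved in \S\ref{S:class}. The main step there is to construct a non-simple CM member in each family that is not of Mumford type. The other theorems are proved in \S\ref{S:main}.

\section{Abelian varieties and Galois representations: background}\label{S:background}

\subsection{Mumford--Tate families}\label{SS:families}
Let $A$ be a complex abelian variety. Put $V=H_1(A,\QQ)$ and let $h_A\colon\Res_{\CC/\RR}\GG_m\to\GL(V)_\RR$ be its Hodge structure. The \defi{Mumford--Tate group} $\G_A$ is the smallest $\QQ$-subgroup of $\GL(V)$ through which $h_A$ factors. It is connected and reductive, and it contains the homotheties. The variety $A$ is simple if and only if $V$ is an irreducible representation of $\G_A$ over $\QQ$.

Let $X$ be the $\G_A(\RR)$-conjugacy class of $h_A$. Each $h\in X$ is a polarizable Hodge structure, and so defines an isogeny class of complex abelian varieties. These are the \defi{members} of the \defi{Mumford--Tate family} of $A$. For a member $A'$ we identify $H_1(A',\QQ)$ with $V$, so that $\G_{A'}\subseteq\G_A$.

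We use two standard facts; see \cite{Mu} and \cite{De79}. First, every Mumford--Tate family has a member with complex multiplication (CM). Second, the quotient of a component of $X$ by a small enough congruence subgroup is a smooth variety carrying an abelian scheme whose fibers are the corresponding members. The variety, the abelian scheme, and each CM point are defined over number fields.

\subsection{Mumford type}\label{SS:Mumford}
Let $F$ be a totally real field of odd degree $f$, and put $I=\Hom(F,\Qbar)$. Let $D$ be a quaternion algebra over $F$ such that
\begin{equation}\label{E:D}
\parbox{0.82\textwidth}{$D$ is split at exactly one real place $\tau$, and is ramified at an even number of places above each rational prime.}
\end{equation}
The corestriction of $D$ to $\QQ$ has trivial local invariants. So it is $\End_\QQ(V)$ for a vector space $V$ of dimension $2^f$. The group $\Res_{F/\QQ}\SL_1(D)$ acts on $V$. Over $\Qbar$, this is the representation $\bigotimes_{\sigma\in I}V_\sigma$ of $\prod_{\sigma\in I}\SL_2$, with each $V_\sigma$ standard. Let $\G\subseteq\GL(V)$ be generated by the image of this group and the homotheties. Its adjoint group is $\Res_{F/\QQ}\PGL_1(D)$. An abelian variety $A$ is of \defi{Mumford type} $(F,D)$ if $(\G_A,H_1(A(\CC),\QQ))\cong(\G,V)$. In that case $V$ is absolutely irreducible, so $A$ has geometric endomorphism ring $\ZZ$.

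Such varieties exist for every pair satisfying (\ref{E:D}); this is \cite[\S4]{Mu} for $f=3$, and the general case is the same. Let $z\in\CC^\times$ act by the homothety $|z|$ times the rotation $z/|z|$ in the factor $\SL_2(\RR)$ at $\tau$. This gives a Hodge structure of type $\{(-1,0),(0,-1)\}$. It is polarizable because the other real factors are compact. All but countably many of its $\G(\RR)$-conjugates have a non-commutative Mumford--Tate group. The complex Lie algebra of such a group contains the $(-1,1)$ and $(1,-1)$ parts of $\Lie\G_\CC$, which are lines generating the factor at $\tau$. Being defined over $\QQ$, it contains every factor. So the group is $\G$.

\subsection{Characteristic polynomials}
Let $B$ be an abelian variety over $\FF_q$, and let $\Phi_B$ be the subgroup of $\Qbar^\times$ generated by $\calW_B$. It contains $q=\pi\overline\pi$, where $\pi$ is any element of $\calW_B$. Recall that $B$ is supersingular if and only if $\pi^2/q$ is a root of unity for all $\pi\in\calW_B$.

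For $A$ over a number field $K$, let $\rho_{A,\ell}$ be the representation of $\Gal_K$ on $V_\ell(A)=V\otimes\QQ_\ell$. The following lemma is well known.

\begin{lemma}\label{L:neat}
Suppose that $A[15]\subseteq A(K)$, and let $v$ be a place of good reduction.
\begin{enumerate}
\item[(i)] The group $\Phi_{A_v}$ is torsion-free.
\item[(ii)] If $A_v$ is supersingular, then $v$ has even degree.
\item[(iii)] We have $\rho_{A,\ell}(\Gal_K)\subseteq\G_A(\QQ_\ell)$ for all $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\ell\in\{3,5\}$ with $v\nmid\ell$. The eigenvalues of $\rho_{A,\ell}(\mathrm{Frob}_v)$ lie in the torsion-free group $1+\ell\overline\ZZ_\ell$, which proves (i).

If $A_v$ is supersingular, then the quotient of any two elements of $\calW_{A_v}$ is a root of unity. By (i), $\calW_{A_v}$ has a single element $\pi$. It is rational and $\pi^2=N(v)$, which proves (ii).

Now take any $\ell$ with $v\nmid\ell$. The Zariski closure of the group generated by the semisimple element $\rho_{A,\ell}(\mathrm{Frob}_v)$ has character group $\Phi_{A_v}$, so it is connected. By the Chebotarev density theorem, the Zariski closure of $\rho_{A,\ell}(\Gal_K)$ is connected. It is therefore contained in $\G_{A,\QQ_\ell}$ by Deligne's theorem \cite[I, Proposition~6.2]{De82}.
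\end{proof}

\subsection{A theorem of Noot}
The next result is \cite[Th\'eor\`eme~1.8]{No09} in the case we need; see also \cite[\S4]{Zy}. Lemma~\ref{L:neat} supplies its hypotheses.

\begin{thm}[Noot]\label{T:Noot}
Suppose that $A[15]\subseteq A(K)$ and that $\G_{A,\Qbar}$ has no simple factor of type $D_n$ with $n\geq4$. Let $v$ be a place of good reduction. Let $t$ be a regular function on $\G_A$ that is defined over $\QQ$ and invariant under conjugation. Then there is a rational number equal to $t(\rho_{A,\ell}(\mathrm{Frob}_v))$ for all $\ell$ with $v\nmid\ell$.
\end{thm}

\subsection{Specialization}
We need the specialization argument of Serre and Noot \cite{No95}, with local conditions added.

\begin{lemma}\label{L:specialize}
Let $S$ be a smooth, geometrically connected variety of dimension $d\geq1$ over a number field $k$. Let $\calA\to S$ be an abelian scheme whose geometric generic fiber has endomorphism ring $\ZZ$, and fix $z\in S(k)$. There is a finite set of places of $k$ with the following property. For any distinct finite places $w_1,\ldots,w_n$ outside this set, there are a finite extension $K/k$, a point $y\in S(K)$, and places $v_i\mid w_i$ of $K$ such that $\End(\calA_{y,\Kbar})=\ZZ$, $K_{v_i}=k_{w_i}$, and $(\calA_y)_{v_i}\cong(\calA_z)_{w_i}$.
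\end{lemma}
\begin{proof}
After shrinking $S$ around $z$, there is an \'etale map $\varphi\colon S\to\mathbb A^d_k$. Spread out $\calA\to S$ and $z$ away from a finite set of places. For $w$ outside this set, the fiber at any point of $S(k_w)$ close enough to $z$ has the same reduction as $\calA_z$.

Let $U\subseteq\mathbb A^d_k$ be a dense open set over which $\varphi$ is finite \'etale. The group $\pi_1(U)$ acts on a geometric fiber of $\varphi$, and on the sum of the $\ell$-adic Tate modules of $\calA$ at the points of that fiber. Its image is a compact $\ell$-adic Lie group. By \cite[\S10.6]{SeMW}, for all $a\in U(k)$ outside a thin set, the corresponding map $\Gal_k\to\pi_1(U)$ is onto this image. For such $a$, the fiber $\varphi^{-1}(a)$ is a single closed point $y$; let $K$ be its residue field. The groups $\Gal_K$ and $\pi_1(S)$ then have the same image in $\GL(V_\ell(\calA_y))$. By Faltings' theorem over finitely generated fields \cite{Fa}, every open subgroup of this image has commutant $\QQ_\ell$. Hence $\End(\calA_{y,\Kbar})=\ZZ$.

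The complement of a thin set is dense in $\prod_i k_{w_i}^d$ by \cite[\S3.5]{SeTG}. So we may take $a$ close to $\varphi(z)$ at each $w_i$. The implicit function theorem gives a $k_{w_i}$-point of $\varphi^{-1}(a)$ close to $z$, and this point defines $v_i$.
\end{proof}

\section{CM extensions}\label{S:CM}

Let $F$ be totally real of odd degree $f$, and let $L$ be a CM extension of $F$. Put $I_L=\Hom(L,\Qbar)$. The fibers of $I_L\to I$ are the pairs $\{s,\overline s\}$, and a \defi{CM type} is a subset $\Psi\subseteq I_L$ with one element in each fiber.

Let $Y$ be the real vector space of functions $n\colon I_L\to\RR$ satisfying $n(\overline s)=-n(s)$. Restriction to a fixed CM type identifies $Y$ with $\RR^f$. The map $\Psi\mapsto 1_\Psi-1_{\overline\Psi}$ then identifies the CM types with the vertices of the cube $\{\pm1\}^f$. The Galois group $\Gamma_L$ of the normal closure of $L/\QQ$ becomes a group of signed permutations,
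\[
\Gamma_L\subseteq\{\pm1\}^f\rtimes\Gamma_F .
\]
It surjects onto $\Gamma_F$ and acts faithfully on the CM types. It contains complex conjugation, which is the central element $c=(-1,\ldots,-1)$.

For $u\in L^\times$ and a CM type $\Psi$, put $u_\Psi=\prod_{s\in\Psi}s(u)$.

\begin{lemma}\label{L:distinct}
Suppose that $L$ is transitive. Let $u\in L^\times$ satisfy $u\overline u=1$, and assume that $u$ is not a root of unity. Then $u_\Psi/u_{\Psi'}$ is not a root of unity for any two distinct CM types $\Psi$ and $\Psi'$.
\end{lemma}
\begin{proof}
We first show that $Y$ is an irreducible representation of $\Gamma_L$. Let $Q(x)=\sum_{i\leq j}q_{ij}x_ix_j$ be an invariant quadratic form. It is constant on the cube, since $L$ is transitive. Summing $x_ix_jQ(x)$ over the cube gives $q_{ij}=0$ for $i<j$. The $q_{ii}$ are all equal because $\Gamma_F$ is transitive on $I$. So $Q$ is a multiple of $\sum x_i^2$. Applying this to the squared length of the orthogonal projection onto an invariant subspace, we see that the subspace is $0$ or $Y$.

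Let $R$ be the group of integer-valued $n\in Y$ for which $\prod_s s(u)^{n(s)}$ is a root of unity. It is stable under $\Gamma_L$, so its rank is $0$ or $f$. The function $1_{\{s\}}-1_{\{\overline s\}}$ gives the product $s(u)^2$, so none of its non-zero multiples lies in $R$. Hence $R=0$. The lemma follows, since $1_\Psi-1_{\Psi'}$ is a non-zero element of $Y$.
\end{proof}

If $f>1$ and $k$ is an imaginary quadratic field, then $Fk$ is not transitive, because the two CM types induced from $k$ form an orbit. For most $F$ there are no other examples.

\begin{lemma}\label{L:dichotomy}
Suppose that $f\geq5$ and $\Gamma_F\supseteq\mathfrak A_f$. Then either $L=Fk$ for an imaginary quadratic field $k$, or $\Gamma_L=\{\pm1\}^f\rtimes\Gamma_F$. In the second case $L$ is transitive.
\end{lemma}
\begin{proof}
Put $U=\Gamma_L\cap\{\pm1\}^f$, and view it additively as a $\Gamma_F$-stable subspace of $\FF_2^f$. It contains $c=(1,\ldots,1)$.

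Suppose that $U$ contains a non-constant vector $w$. There are distinct indices $i,j,m$ with $w_i=w_j\neq w_m$. If $g$ is a $3$-cycle on these indices, then $w+gw$ has weight $2$. Since $\mathfrak A_f$ is transitive on pairs, $U$ contains every vector of even weight. The weight of $c$ is odd, so $U=\FF_2^f$. This is the second case.

Otherwise $U=\{0,c\}$. The product of the signs is a character of $\{\pm1\}^f\rtimes\Gamma_F$ that is non-trivial on $c$. Its kernel in $\Gamma_L$ maps isomorphically onto $\Gamma_F$, so $\Gamma_L\cong\langle c\rangle\times\Gamma_F$. Regard $L$ as a subfield of $\Qbar$. The subgroup fixing $F$ is $\langle c\rangle\times\Gamma'$, where $\Gamma'$ is $\mathfrak A_{f-1}$ or $S_{f-1}$. The extension $L/F$ corresponds to a quadratic character of this subgroup. Every homomorphism $\Gamma'\to\{\pm1\}$ is trivial or the sign, so this character extends to a quadratic character of $\Gamma_L$. Thus $L=Fk$ for a quadratic field $k$, which is imaginary because $L$ is not totally real.
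\end{proof}

Now let $D$ be a quaternion algebra over $F$. A CM extension $L$ splits $D$ if and only if no finite place at which $D$ is ramified splits in $L$.

\begin{lemma}\label{L:obstruct}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\ell$ be an obstructing prime and $k$ an imaginary quadratic field. Then some place $\lambda\mid\ell$ at which $D$ is ramified splits in $Fk$.
\item[(ii)] If there is no obstructing prime, then $Fk$ splits $D$ for some imaginary quadratic field $k$.
\item[(iii)] If there is an obstructing prime, then $f\geq5$. If moreover $f=5$, then $\Gamma_F\supseteq\mathfrak A_5$.
\end{enumerate}
\end{lemma}
\begin{proof}
A place $\lambda$ splits in $Fk$ if and only if $k$ embeds in $F_\lambda$. Since $k$ embeds in some quadratic extension of $\QQ_\ell$, part (i) follows.

For (ii), consider the finitely many primes $\ell$ lying below a ramified place of $D$. For each of them, choose a quadratic extension $k_\ell/\QQ_\ell$ that embeds in no $F_\lambda$ with $\lambda\mid\ell$ ramified in $D$. Weak approximation gives an imaginary quadratic field $k$ with these completions, and $Fk$ splits $D$.

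For (iii), recall that $\QQ_\ell$ has at least three quadratic extensions. If $\ell$ is obstructing, then either three of the fields $F_\lambda$ have even degree over $\QQ_\ell$, or one of them contains a biquadratic extension. So $f\geq4$, and hence $f\geq5$. If $f=5$, the second alternative holds and some $F_\lambda$ is biquadratic. Then $\Gamma_F$ contains a Klein four-group. The only transitive subgroups of $S_5$ that do so are $\mathfrak A_5$ and $S_5$.
\end{proof}

\section{Frobenius conjugacy classes}\label{S:Frobenius}

Fix a pair $(F,D)$ satisfying (\ref{E:D}), and let $\G$ and $V$ be as in \S\ref{SS:Mumford}. In this section, $A$ is any member of the corresponding Mumford--Tate family that is defined over a number field $K$; it may have CM. We assume that $A[15]\subseteq A(K)$. By Lemma~\ref{L:neat}, each $\rho_{A,\ell}$ takes values in $\G_A(\QQ_\ell)\subseteq\G(\QQ_\ell)$. The simple factors of $\G_{A,\Qbar}$ all have type $A_1$, so Theorem~\ref{T:Noot} applies.

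\subsection{The field $L_v$}

\begin{prop}\label{P:Lv}
Let $v$ be a place of good reduction, of characteristic $p$, such that $A_v$ is not supersingular. Put $q=N(v)$. There are a CM extension $L_v/F$ and an element $u\in L_v^\times$ with the following properties.
\begin{enumerate}
\item[(i)] We have $u\overline u=1$, and $u$ is not a root of unity.
\item[(ii)] We have $P_{A_v}(x)=\prod_\Psi(x-\pi_\Psi)$, where $\Psi$ runs over the CM types of $L_v$ and $\pi_\Psi^2=q\,u_\Psi$.
\item[(iii)] If $\lambda\nmid p$ is a finite place of $F$ at which $D$ is ramified, then $\lambda$ does not split in $L_v$.
\end{enumerate}
\end{prop}
\begin{proof}
The function $b\mapsto\Trd(b)^2/\Nrd(b)-2$ on $\GL_1(D)$ is invariant under scaling and conjugation. So it gives a conjugation-invariant morphism over $\QQ$,
\[
t\colon\G\to\Res_{F/\QQ}\PGL_1(D)\to\Res_{F/\QQ}\mathbb A^1_F .
\]
Apply Theorem~\ref{T:Noot} to the coordinates of $t$. We obtain an element $t_v\in F$ such that
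\begin{equation}\label{E:tv}
t(\rho_{A,\ell}(\mathrm{Frob}_v))=t_v\quad\text{in } F\otimes\QQ_\ell,\quad\text{for all }\ell\neq p.
\end{equation}

Fix one prime $\ell\neq p$ and an embedding $\Qbar\subseteq\Qbar_\ell$. Write $\rho_{A,\ell}(\mathrm{Frob}_v)=z\cdot\bigotimes_{\sigma\in I}g_\sigma$, with $z\in\Qbar_\ell^\times$ and $g_\sigma\in\SL_2(\Qbar_\ell)$. Let $a_\sigma^{\pm1}$ be the eigenvalues of $g_\sigma$. Then
\[
\sigma(t_v)=a_\sigma^2+a_\sigma^{-2},
\]
and the roots of $P_{A_v}(x)$, with multiplicity, are the numbers $z\prod_\sigma a_\sigma^{\varepsilon_\sigma}$ for $\varepsilon\in\{\pm1\}^I$.

The product of all the roots is $z^{2^f}=q^{2^{f-1}}$, so $z^2/q$ is a root of unity. It lies in $\Phi_{A_v}$, since $z^2$ is a product of two roots. Hence $z^2=q$ by Lemma~\ref{L:neat}(i), and the numbers $\pi^2/q$ are the products $\prod_\sigma a_\sigma^{2\varepsilon_\sigma}$. As $A_v$ is not supersingular, the $a_\sigma^2$ are not all roots of unity. In particular $t_v\neq\pm2$.

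Each $a_\sigma^2$ is a quotient of two roots of $P_{A_v}(x)$, so it has complex absolute value $1$. Therefore $-2<\sigma(t_v)<2$ for all $\sigma\in I$, and
\[
L_v:=F[u]/(u^2-t_vu+1)
\]
is a CM extension of $F$. Its two embeddings above $\sigma$ send $u$ to $a_\sigma^2$ and $a_\sigma^{-2}$. This proves (i) and (ii).

Now let $\lambda$ be as in (iii), and let $\ell$ be the prime below it. The image of $\rho_{A,\ell}(\mathrm{Frob}_v)$ in $\PGL_1(D)(F_\lambda)=D_\lambda^\times/F_\lambda^\times$ is represented by some $b\in D_\lambda^\times$. By (\ref{E:tv}), we have
\[
0\neq t_v^2-4=\Big(\frac{\Trd(b)}{\Nrd(b)}\Big)^2\big(\Trd(b)^2-4\Nrd(b)\big)
\]
in $F_\lambda$. Suppose that $\lambda$ splits in $L_v=F(\sqrt{t_v^2-4})$. Then the reduced characteristic polynomial of $b$ has two distinct roots $\alpha,\beta\in F_\lambda$. In particular $b\notin F_\lambda$, and yet $(b-\alpha)(b-\beta)=0$. This is impossible in the division algebra $D_\lambda$.
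\end{proof}

\begin{prop}\label{P:simple}
In the setting of Proposition~\ref{P:Lv}, suppose that $L_v$ is transitive. Then $A_v$ is absolutely simple and $\Gal(\QQ(\calW_{A_v})/\QQ)\cong\Gamma_{L_v}$.
\end{prop}
\begin{proof}
Take any $n\geq1$. The $2^f$ numbers $\pi_\Psi^{2n}=q^nu_\Psi^n$ are distinct by Lemma~\ref{L:distinct}. They form a single Galois orbit, since $g(u_\Psi)=u_{g\Psi}$ for $g\in\Gal_\QQ$. So the Frobenius polynomial of $A_v$ over the extension of $\FF_v$ of degree $2n$ is irreducible, and $A_v$ is simple over that field. As $n$ is arbitrary, $A_v$ is absolutely simple.

For $g\in\Gal_\QQ$, the number $g(\pi_\Psi)$ is a root of $P_{A_v}(x)$ with square $q\,u_{g\Psi}$. So it equals $\pi_{g\Psi}$. Thus $\Gal_\QQ$ acts on $\calW_{A_v}$ as it does on the CM types, that is, through a faithful action of $\Gamma_{L_v}$.
\end{proof}

\subsection{Good reduction}
The following argument is due to Noot \cite{No00} for $f=3$; see also \cite{Th}.

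\begin{lemma}\label{L:good}
If $f>1$, then $A$ has potentially good reduction at every finite place.
\end{lemma}
\begin{proof}
We may assume that $A$ is semistable. Fix $v\in\Sigma_K$. A transitive group of degree $f>1$ has an element without fixed points. So by the Chebotarev density theorem, there is a prime $\ell$ with $v\nmid\ell$ and $[F_\lambda:\QQ_\ell]\geq2$ for all $\lambda\mid\ell$.

Let $g$ be in an inertia group at $v$, and put $N=\rho_{A,\ell}(g)-1$. Then $N^2=0$ by semistability, so $N=\log\rho_{A,\ell}(g)$ is a nilpotent element of $\Lie\G\otimes\QQ_\ell$. Over $\Qbar_\ell$, write $N=\sum_\sigma N_\sigma$, where $N_\sigma$ acts on the factor $V_\sigma$ and $N_\sigma^2=0$. If $N\neq0$, then at least two of the $N_\sigma$ are non-zero, by our choice of $\ell$. The non-zero products $N_\sigma N_{\sigma'}$, indexed by unordered pairs, are linearly independent. This contradicts $N^2=0$. Hence inertia acts trivially, and the criterion of N\'eron--Ogg--Shafarevich applies.
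\end{proof}

\section{Proof of Theorem~\ref{T:class}}\label{S:class}

Let $A$ be a complex abelian variety with $\End(A)=\ZZ$, and let $V$ and $X$ be as in \S\ref{SS:families}.

\subsection{Weights}
We recall the structure of $\G_A$ from \cite[\S3]{Se79} and \cite[\S4]{Pi}. Its center is the group of homotheties. The simply connected cover of its derived group is $\Res_{F/\QQ}\HH$, where $F$ is totally real of odd degree and $\HH$ is absolutely almost simple. The group $\HH$ is an inner form of a compact group at every real place, and it is non-compact at exactly one. We have $V\otimes\Qbar=\bigotimes_{\sigma\in I}V_\sigma$, where $V_\sigma$ is a symplectic minuscule representation of the factor indexed by $\sigma$. The possibilities are:
\begin{itemize}
\item type $C_n$ with $n\geq1$, and the standard representation;
\item type $B_n$ with $n\geq5$ and $n\equiv1,2\pmod4$, and the spin representation;
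\item type $D_n$ with $n\geq6$ and $n\equiv2\pmod4$, and a half-spin representation;
\item type $A_{2r-1}$ with $r\geq3$ odd, and the $r$-th exterior power of the standard representation.
\end{itemize}
If $\HH$ has rank $1$, then $\HH=\SL_1(D)$ for a quaternion algebra $D$ whose corestriction is $\End_\QQ(V)$. So $A$ is then of Mumford type $(F,D)$.

Regard $F$ as a subfield of $\Qbar$ through one embedding $\sigma_0$. Since $V$ is defined over $\QQ$, the isomorphism class of $V_{\sigma_0}$ is stable under $\Gal_F$. For a maximal $F$-torus $\T$ of $\HH$, let $\Omega_\T$ be the set of weights of $V_{\sigma_0}$, and let $\Omega$ be the set of weights of $\Res_{F/\QQ}\T$ on $V$. We call $\T$ \defi{compact} if it is compact at every real place of $F$.

\begin{lemma}\label{L:torus}
Let $\T$ be a compact maximal $F$-torus of $\HH$. If $\Gal_\QQ$ is not transitive on $\Omega$, then the family of $A$ has a non-simple member. This applies in particular if $\Gal_F$ is not transitive on $\Omega_\T$.
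\end{lemma}
\begin{proof}
Let $\T'\subseteq\G_A$ be generated by the image of $\Res_{F/\QQ}\T$ and the homotheties. The homomorphism $h_A$ factors through a maximal torus of $\G_{A,\RR}$ that is compact modulo the center. All such tori are conjugate under $\G_A(\RR)$, so some $h\in X$ factors through $\T'_\RR$. A non-empty proper $\Gal_\QQ$-stable subset of $\Omega$ defines a non-zero proper $\T'$-stable subspace of $V$ over $\QQ$. So the member defined by $h$ is not simple.

For the last statement, extend each $\sigma\in I$ to $\tilde\sigma\in\Gal_\QQ$. Then $\Omega=\prod_\sigma\tilde\sigma\Omega_\T$. If $\Omega'$ is a non-empty proper $\Gal_F$-stable subset of $\Omega_\T$, then $\prod_\sigma\tilde\sigma\Omega'$ is a non-empty proper $\Gal_\QQ$-stable subset of $\Omega$.
\end{proof}

\subsection{Tori with small Galois action}

\begin{prop}\label{P:rank}
If $\HH$ has rank at least $2$, then it has a compact maximal $F$-torus $\T$ such that $\Gal_F$ is not transitive on $\Omega_\T$.
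\end{prop}
\begin{proof}
In all cases $|\Omega_\T|=\dim V_{\sigma_0}\geq4$. So it is enough to find a compact torus for which $\Omega_\T$ has a stable subset with two elements.

\smallskip
\noindent\emph{Types $B$, $C$ and $D$.} The group $\HH$ is an inner form of the split simply connected group $\HH_0$. For type $D$, this holds because $\Gal_F$ fixes a half-spin representation. The center $Z$ of $\HH_0$ is $\mu_2$ or $\mu_2\times\mu_2$, and the longest element of the Weyl group is $-1$.

Let $\xi\in H^1(F,\HH_0/Z)$ be a class defining $\HH$. Its image in $H^2(F,Z)$ consists of one or two Brauer classes killed by $2$. Choose a CM extension $L/F$ in which no place where these classes ramify is split. Both classes vanish over $L$, so $\xi_L$ lifts to $H^1(L,\HH_0)$. This set is trivial, because $L$ is totally imaginary and $\HH_0$ is simply connected \cite[Theorem~6.6]{PlR}. Hence $\HH_L$ is split.

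We now argue as in \cite[Lemma~6.17]{PlR}. The restriction of scalars to $F$ of the flag variety of $\HH_L$ is rational, so its $F$-points are Zariski dense. Therefore $\HH_L$ has a Borel subgroup that is opposite to its conjugate under $\Gal(L/F)$. The intersection of the two is a maximal torus $\T$ that is defined over $F$ and split over $L$. The non-trivial element of $\Gal(L/F)$ acts on the characters of $\T$ through the Weyl group, since $\HH$ is an inner form. It sends positive roots to negative roots, so it acts as $-1$. Thus $\T$ is compact, and the orbits of $\Gal_F$ on $\Omega_\T$ are the pairs $\{\pm\omega\}$.

\smallskip
\noindent\emph{Type $A_{n-1}$ with $n=2r\geq6$.} Since $\HH$ is an inner form of a compact group at every real place, we have $\HH=\SU(R,*)$. Here $R$ is a central simple algebra of degree $n$ over a CM extension $E/F$, and $*$ is an involution of the second kind.

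Let $\mathcal S$ be a finite set of places of $F$ that contains the real places, the places where $\HH$ is not quasi-split, and at least one finite place that splits in $E$. By weak approximation and Krasner's lemma, there is a tower of fields $F\subset F_2\subset F'$, with $[F_2:F]=2$ and $[F':F_2]=r$, such that:
\begin{itemize}
\item each $\lambda\in\mathcal S$ that splits in $E$ is inert in $F'$;
\item every other $\lambda\in\mathcal S$ splits completely in $F'$.
\end{itemize}
In particular $F'$ is totally real, so $EF'$ is a CM field of degree $n$ over $E$.

We claim that $EF'$, with complex conjugation, embeds in $(R,*)$ as an $E$-algebra with involution. A theorem of Prasad and Rapinchuk \cite[Theorem~A(i)]{PrR} says that for a field of degree $n$ and an involution of the second kind, such an embedding exists if it exists over every completion $F_\lambda$. Put $F'_\lambda=F'\otimes_FF_\lambda$.

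Suppose that $\lambda$ splits in $E$. We must then embed $F'_\lambda$ in a central simple $F_\lambda$-algebra of degree $n$. If $\lambda\notin\mathcal S$, this is a matrix algebra and an embedding exists. If $\lambda\in\mathcal S$, then $F'_\lambda$ is a field of degree $n$, which embeds in every such algebra.

Suppose that $\lambda$ does not split in $E$. Then $R\otimes_FF_\lambda\cong M_n(E_\lambda)$, and $*$ is adjoint to a Hermitian form $\phi$. It suffices to show that $\phi$ is isomorphic to one of the forms
\[
\phi_a(x,y)=\operatorname{Tr}_{(E_\lambda\otimes F'_\lambda)/E_\lambda}(a\,x\overline y),\qquad a\in(F'_\lambda)^\times .
\]
If $\lambda\in\mathcal S$, then $F'_\lambda=F_\lambda^n$, and this just says that $\phi$ can be diagonalized. If $\lambda\notin\mathcal S$, then $\lambda$ is finite, and $\phi$ is hyperbolic because $\HH$ is quasi-split and $n$ is even. When every field factor of $F'_\lambda$ contains $E_\lambda$, each $\phi_a$ is hyperbolic too. Otherwise, local class field theory shows that $N_{F'_\lambda/F_\lambda}(a)$ takes both values in $F_\lambda^\times/N(E_\lambda^\times)$. So the $\phi_a$ have both possible discriminants, and one of them is isomorphic to $\phi$. This proves the claim.

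The embedding gives a maximal torus $\T$ of $\HH$, defined inside $EF'$ by $x\overline x=1$ and $N_{EF'/E}(x)=1$. It is compact. The set $\Omega_\T$ is indexed by the $r$-element subsets of $\Hom_F(F',\Qbar)$. An element of $\Gal_F$ acts on these subsets by its natural permutation, followed by passage to the complement if it is non-trivial on $E$. The two fibers of $\Hom_F(F',\Qbar)\to\Hom_F(F_2,\Qbar)$ are complementary $r$-element subsets, and together they form a stable subset of $\Omega_\T$.
\end{proof}

\subsection{The equivalences}
\emph{(c) implies (a).} Let $M$ be the product of the primes below the finite places at which $D$ is ramified. Take a member over a number field and a place $v\nmid M$ of good reduction. Absolute simplicity and supersingularity are unaffected by finite extensions, so we may assume that the $15$-torsion is rational. If the reduction is not supersingular, then $L_v$ splits $D$ by Proposition~\ref{P:Lv}(iii). So $L_v$ is transitive, and Proposition~\ref{P:simple} applies.

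\smallskip
\emph{(b) implies (c).} By Lemma~\ref{L:torus} and Proposition~\ref{P:rank}, $\HH$ has rank $1$. So $A$ is of Mumford type $(F,D)$. Let $L$ be a CM extension that splits $D$. It embeds in $D$, and its elements of norm $1$ form a compact maximal torus of $\SL_1(D)$. The set $\Omega$ consists of the $2^f$ distinct characters $x\mapsto x_\Psi$, where $\Psi$ is a CM type of $L$. By Lemma~\ref{L:torus}, $\Gal_\QQ$ permutes them transitively. Hence $L$ is transitive.

\smallskip
\emph{(a) implies (b).} Suppose that some member $A'$ is not simple. The family of $A'$ is contained in that of $A$, and it has a CM member $C$. Since $\G_C\subseteq\G_{A'}$ acts reducibly on $V$, the variety $C$ is not simple. Choose a number field $k$ over which $C$ is defined and not simple. By the Shimura--Taniyama formula, $C$ has good ordinary reduction above all large primes that split completely in a suitable finite extension of $k$. These reductions are neither simple nor supersingular, so (a) fails.

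\smallskip
It remains to prove the last assertion of the theorem. Keep $C$ as above. Let $\calA\to S$ be the family of \S\ref{SS:families} for the component of $X$ containing the Hodge structure of $C$. After enlarging $k$ and replacing $C$ by an isogenous variety, we have $C=\calA_z$ with $z\in S(k)$. A very general complex fiber has Mumford--Tate group $\G_A$, so the geometric generic fiber has endomorphism ring $\ZZ$. Apply Lemma~\ref{L:specialize} to $n$ places of $k$ of degree $1$, with distinct large residue characteristics, at which $C$ is ordinary. \qed

\section{Proofs of Theorems~\ref{T:main}, \ref{T:local} and \ref{T:Galois}}\label{S:main}

\subsection{Proof of Theorem~\ref{T:local}}\label{SS:proof local}
(i) If there is no obstructing prime, then some field $Fk$ splits $D$ by Lemma~\ref{L:obstruct}(ii). This field is not transitive, so (c) fails. If there is an obstructing prime, then $f\geq5$ by Lemma~\ref{L:obstruct}(iii), so $\dim A=2^{f-1}\geq16$.

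(ii) Let $\ell$ be obstructing. By Lemma~\ref{L:obstruct}(iii), we have $f\geq5$ and $\Gamma_F\supseteq\mathfrak A_f$ under either hypothesis. Take a member of the family over a number field; as before, we may assume that its $15$-torsion is rational. Let $v\nmid\ell$ be a place of good, non-supersingular reduction.

By Proposition~\ref{P:Lv}(iii), no place above $\ell$ at which $D$ is ramified splits in $L_v$. By Lemma~\ref{L:obstruct}(i), $L_v$ is therefore not of the form $Fk$. Lemma~\ref{L:dichotomy} now gives
\begin{equation}\label{E:full}
\Gamma_{L_v}=\{\pm1\}^f\rtimes\Gamma_F .
\end{equation}
So $L_v$ is transitive, and the reduction at $v$ is absolutely simple by Proposition~\ref{P:simple}. This is condition (a) with $M=\ell$. If there are two obstructing primes, then every place is prime to one of them, and we can take $M=1$. \qed

\subsection{Proofs of Theorem~\ref{T:main} and Theorem~\ref{T:Galois}}
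Fix an odd integer $f\geq5$. By weak approximation and Krasner's lemma, there is a monic separable polynomial in $\QQ[x]$ of degree $f$ with the following properties.
\begin{itemize}
\item All of its roots are real.
\item For $\ell=3$ and $\ell=5$, it has exactly two irreducible factors over $\QQ_\ell$. One of them defines the biquadratic extension of $\QQ_\ell$, and the other has degree $f-4$.
\item Modulo three other primes it is separable, with factorization types $(f)$, $(f-1,1)$ and $(2,1,\ldots,1)$ respectively.
\end{itemize}
It defines a totally real field $F$ of degree $f$. The group $\Gamma_F$ is doubly transitive and contains a transposition, so $\Gamma_F=S_f$.

Let $D$ be the quaternion algebra over $F$ ramified at exactly $f-1$ real places and at the four places dividing $15$. It exists because $f+3$ is even. It satisfies (\ref{E:D}), and both $3$ and $5$ are obstructing.

By \S\ref{SS:Mumford} and Lemma~\ref{L:specialize}, the family of Mumford type $(F,D)$ has a member $A$ over a number field $K$ with $\End(A_{\Kbar})=\ZZ$. Its Mumford--Tate group is non-commutative, so it equals $\G$, as we saw in \S\ref{SS:Mumford}. By Lemma~\ref{L:good}, we may enlarge $K$ so that $A[15]\subseteq A(K)$ and $A$ has good reduction everywhere.

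Theorem~\ref{T:main}(i) is now the case $M=1$ of Theorem~\ref{T:local}(ii). Theorem~\ref{T:main}(ii) follows from Lemma~\ref{L:neat}(ii).

If $A_v$ is not supersingular, then (\ref{E:full}) and Proposition~\ref{P:simple} give $\Gal(\QQ(\calW_{A_v})/\QQ)\cong\{\pm1\}^f\rtimes S_f$. The group $\G$ has split center and $f$ pairs of roots. Its Weyl group $\{\pm1\}^f$ changes their signs, and $\Gal_\QQ$ permutes the pairs through $\Gamma_F=S_f$. So $\Pi(\G)\cong\{\pm1\}^f\rtimes S_f$, which proves Theorem~\ref{T:Galois}. \qed

\subsection{Example: dimension $16$}\label{SS:example}
Consider the polynomial
\[
P(x)=(x-6)(x^2-17)^2+15=x^5-6x^4-34x^3+204x^2+289x-1719 .
\]
Its signs at $-5,\,-\sqrt{17},\,0,\,\sqrt{17},\,5,\,6$ alternate, so it has five real roots.

Let $\ell$ be $3$ or $5$. Then $17$ is not a square modulo $\ell$. By Hensel's lemma, $P$ is the product over $\QQ_\ell$ of a linear factor and a quartic that is congruent to $(x^2-17)^2$. Let $\theta$ be a root of the quartic. The field $\QQ_\ell(\theta)$ contains the unramified extension $\QQ_\ell(\sqrt{17})$. The residue of $6-\theta$ lies in $\FF_{\ell^2}$ and has norm $36-17=19$, which is a non-zero square modulo $\ell$. So $6-\theta$ is a square in $\QQ_\ell(\theta)$. Since $15=(6-\theta)(\theta^2-17)^2$, so is $15$. Hence $\QQ_\ell(\theta)=\QQ_\ell(\sqrt{17},\sqrt{15})$ is the biquadratic extension of $\QQ_\ell$.

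Modulo $2$, we have $P\equiv x^5+x+1=(x^2+x+1)(x^3+x^2+1)$. Comparing this with the factorization over $\QQ_3$ shows that $P$ is irreducible over $\QQ$. Its Galois group contains a transposition, so it is $S_5$.

Let $F=\QQ[x]/(P)$, and let $D$ be ramified at four real places and at the four places dividing $15$. We obtain a Shimura curve parametrizing abelian varieties of dimension $16$. Every fiber is simple, including the CM fibers. Every fiber over a number field has, after a finite extension, absolutely simple or supersingular reduction at each finite place.

\end{document}
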